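\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\title[Bounds for the maximal operator]{Nearly sharp bounds for the maximal operator\\ in the inverse Gaussian setting\\ and for general drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximal operator of a nonsymmetric inverse Ornstein--Uhlenbeck semigroup in $\R^n$ is known to be of weak type $(1,1)$, with an unspecified constant. We determine this constant up to a logarithm. It lies between $cK$ and $CK\log(2nK)$, where $c$ and $C$ are absolute and $K$ is an explicit matrix norm, equal to $1$ in the symmetric case. We also remove the spectral assumption on the drift. For any drift matrix $F$ and any stationary measure $e^{\langle Sx,x\rangle/2}dx$, the weak type $(1,1)$ holds if and only if $\ker S\subset\ker F$. The proofs rest on a capacitary inequality and use no covering argument.
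\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The maximal operator of the classical Ornstein--Uhlenbeck semigroup in $\R^n$ is of weak type $(1,1)$ for the Gaussian measure, by a theorem of P.~Sj\"ogren~\cite{Sj}. F.~Salogni~\cite{Sa} obtained the corresponding result for the operator $\frac12\Delta+\langle x,\nabla\rangle$ and the inverse Gaussian measure $e^{|x|^2}dx$.

Both theorems have nonsymmetric versions. Let $Q$ and $B$ be real $n\times n$ matrices such that
\begin{enumerate}
\item[(H1)] $Q=Q^*>0$;
\item[(H2)] the spectrum of $B$ lies in the open left half-plane,
\end{enumerate}
and set $Q_\infty=\int_0^\infty e^{sB}Qe^{sB^*}ds$. V.~Casarino, P.~Ciatti and P.~Sj\"ogren~\cite{CCS} treated the operator $\frac12\tr(Q\nabla^2)+\langle Bx,\nabla\rangle$ with its Gaussian invariant measure, and later proved jump inequalities for it~\cite{CCSj}. Together with T.~Bruno, they considered in~\cite{BCCS} the inverse operator and measure
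\begin{equation}\label{inverse}
\mathcal A^{Q,B}=\tfrac12\tr(Q\nabla^2)-\langle Bx,\nabla\rangle,
\qquad d\gamma_{-\infty}(x)=e^{\frac12\langle Q_\infty^{-1}x,x\rangle}\,dx .
\end{equation}
The main theorem of~\cite{BCCS} states that the associated maximal operator is of weak type $(1,1)$ and bounded on $L^p$, $p>1$, for $\gamma_{-\infty}$. The dependence of the bounds on $n$, $Q$ and $B$ is left undetermined. Further properties of $\mathcal A^{Q,B}$ are studied in~\cite{BCCS2}.

\medskip

Quantitative endpoint estimates have advanced considerably in the past year. R.~Ba\~nuelos, M.~Hormozi and A.~Volberg~\cite{BHV} gave explicit weak type bounds for the Riesz transforms of $\mathcal A^{Q,B}$ of orders one and two. For the maximal operator of the Euclidean heat semigroup, D.~Spector and C.~B.~Stockdale~\cite{SS} lowered the weak type constant from $O(\sqrt n)$ to $O(\log n)$, and a recent preprint of Z.~Wang, J.~Yu, F.~Zhang, X.~Zhang and S.~Zhao~\cite{WYZZZ} gives $O(\log\log n)$. Whether that constant is bounded in $n$ is an open problem. We know of no comparable estimate for the maximal operator in the inverse Gaussian setting, even in Salogni's case.

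\medskip

In this paper we improve the theorem of~\cite{BCCS} in two directions. First, we prove that its weak type constant lies between $cK$ and $CK\log(2nK)$, where $c$ and $C$ are absolute and
\begin{equation}\label{Kinverse}
K=2\,\big\|Q^{-1/2}BQ_\infty Q^{-1/2}\big\| .
\end{equation}
For all symmetric semigroups this gives the bound $C\log(2n)$, whatever $Q$ and $B$ may be. Second, we drop (H2). We allow any drift matrix and any stationary measure whose density is the exponential of a quadratic form, and we find exactly when the weak type $(1,1)$ holds. This covers the Gaussian and inverse Gaussian settings, and also drifts which contract in some directions and expand in others. For the heat semigroup itself we obtain a short proof of the bound in~\cite{SS}, but we do not reach that of~\cite{WYZZZ}.

\smallskip

The local and global regions and the forbidden zones of~\cite{Sj,CCS,BCCS} play no role here. If $\cH_tf(x)$ is large at some time, a Harnack inequality shows that it stays large during a short time interval. An energy estimate bounds the parabolic capacity of the union of these intervals, and shortening the intervals by a factor $N$ reduces the capacity by at most a factor of order $\log N$. At large times, a Hardy inequality compensates for the growth of the drift.

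Several ingredients have a history. Energy estimates for truncated solutions are standard for equations with $L^1$ data~\cite{BG}. Proposition~\ref{p:cap} is a dual, nonsymmetric version of an idea of M.~Pierre~\cite{Pi}, who compared parabolic capacity with a Sobolev capacity by means of an auxiliary equation. The Harnack inequalities are of Li--Yau type~\cite{LY}; see~\cite{PP} for linear drifts. As in~\cite{SS}, the logarithm comes from an $L^2$ estimate summed over frequencies in the time variable, but the partial balayage used there is not needed.

\subsection*{Structure of the paper}
Section~\ref{s:frame} describes the semigroups and measures to be considered, and the theorems are stated in Section~\ref{s:main}. In Section~\ref{s:prep} we make some reductions and prove the Harnack and Hardy inequalities. The capacitary inequality is the subject of Section~\ref{s:cap}, and the energies that appear in it are estimated in Section~\ref{s:energy}. Section~\ref{s:upper} gives the quantitative upper bound. One degenerate case needs a separate argument, found in Section~\ref{s:deg}. In Section~\ref{s:end} we prove the lower bound and conclude.

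\subsection*{Notation}
Except in Section~\ref{s:deg}, the letters $c$ and $C$ stand for positive \emph{absolute} constants, not always the same. For a matrix $M$, we write $M^*$ for the transpose and $\|M\|$ for the operator norm. The Euclidean scalar product is $\langle\cdot,\cdot\rangle$, that of $L^2(\mu)$ is $(\cdot,\cdot)$, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. The Lebesgue measure of a set $I$ is $|I|$.

\section{The framework with a general drift}\label{s:frame}

\subsection{Preliminaries}
Let $Q$ satisfy (H1) and let $F$ be any real $n\times n$ matrix. The operator
\[
\cL=\tfrac12\tr(Q\nabla^2)+\langle Fx,\nabla\rangle
\]
generates the semigroup $\cH_tf(x)=\int p_t(x,y)f(y)\,dy$, where $p_t(x,\cdot)$ is the Gaussian density with mean $e^{tF}x$ and covariance
\[
\Sigma_t=\int_0^te^{sF}Qe^{sF^*}ds .
\]
Given a real symmetric matrix $S$, we set $\rho(x)=e^{\frac12\langle Sx,x\rangle}$ and $d\mu=\rho\,dx$. We call $\mu$ \emph{stationary} if $\int\cL\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty(\R^n)$. Integration by parts shows that this means
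\begin{equation}\label{stat}
SF+F^*S=SQS,\qquad 2\tr F=\tr(QS).
\end{equation}
We assume~\eqref{stat} throughout.

For invertible $S$, it is equivalent to the Lyapunov equation $FX+XF^*=Q$ for $X=S^{-1}$. If no two eigenvalues of $F$, equal or not, have sum $0$, this equation has a unique solution. The solution is symmetric, and it is invertible because $Xv=0$ implies $\langle Qv,v\rangle=0$. Thus a generic drift has a stationary measure of our form. The setting~\eqref{inverse} is the case $F=-B$, $S=Q_\infty^{-1}$, and the Gaussian setting is the case $F=B$, $S=-Q_\infty^{-1}$.

Two parameters will appear in the estimates. Let $K\in[1,\infty]$ be the least number $K\ge1$ such that
\begin{equation}\label{defK}
2\,|Q^{-1/2}Fx|\le K\,|Q^{1/2}Sx|,\qquad x\in\R^n,
\end{equation}
with $K=\infty$ if there is none. Then $K<\infty$ precisely when $\ker S\subset\ker F$. In the setting~\eqref{inverse}, $K$ is given by~\eqref{Kinverse}. In the Gaussian setting, it determines the sector of analyticity of the semigroup~\cite{CFMP}.

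Next, let $s_1,\dots,s_n$ be the eigenvalues of $Q^{1/2}SQ^{1/2}$. We let $\sigma$ be the sum of the positive $s_j$ if there are any, and $\sigma=\min_j|s_j|$ otherwise. Define
\[
\kappa=\sigma^{-1}\sum_j|s_j|\in[1,\infty],
\]
with $\kappa=1$ if $S=0$. Notice that $\kappa=1$ whenever $S\ge0$, and that $\kappa=\infty$ only when $S\le0$ is singular and nonzero.

\subsection{A normal form}
The substitution $x\mapsto(Q/2)^{1/2}x$ turns $Q$ into $2I$ and changes neither $K$ nor $\kappa$. In all proofs we therefore take $Q=2I$, so that $\cL=\Delta+\langle Fx,\nabla\rangle$. With $A=F-S$, the conditions~\eqref{stat} become
\begin{equation}\label{statA}
SA+A^*S=0,\qquad \tr A=0 .
\end{equation}
In particular $Ax\perp Sx$. Since~\eqref{defK} now reads $|Fx|\le K|Sx|$, we get
\begin{equation}\label{KA}
\sup\{|Ax|:\ |Sx|\le1\}=\sqrt{K^2-1}.
\end{equation}

\begin{lemma}\label{l:normal}
If $K<\infty$, then $F=(I+J)S$ for a skew-symmetric matrix $J$, and $\Lambda:=\|I+J\|$ satisfies $1\le\Lambda\le3K$.
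\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\Ran S$, let $S^\dagger$ be the pseudoinverse of $S$, and put $M=AS^\dagger$. Then $\|M\|\le K$ by~\eqref{KA}, and $A=MS$ because $A$ vanishes on $\ker S$. The matrix $J=M-M^*(I-\Pi)$ satisfies $JS=A$ and $\|J\|\le2K$. Moreover,
\[
J+J^*=\Pi M+M^*\Pi=S^\dagger(SA+A^*S)S^\dagger=0 .
\]
Finally, $\Lambda\ge1$ since $\langle(I+J)x,x\rangle=|x|^2$.
\end{proof}

\subsection{The semigroup in $L^2(\mu)$}
Assume $K<\infty$. Let $\cV$ be the Hilbert space of those $u\in L^2(\mu)$ for which $\nabla u\in L^2(\mu)$. By truncation and mollification, $C_c^\infty$ is dense in $\cV$, and nonnegative elements can be approximated by nonnegative test functions. The form
\[
\cE(u,\psi)=\int\langle\nabla u,(I+J)\nabla\psi\rangle\,d\mu
\]
satisfies $|\cE(u,\psi)|\le\Lambda\|\nabla u\|_2\|\nabla\psi\|_2$. For smooth $u$ and $\psi\in C_c^\infty$, an integration by parts gives
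\begin{equation}\label{parts}
\cE(u,\psi)=-\int\psi\,\cL u\,d\mu .
\end{equation}

\begin{lemma}\label{l:semi}
Each $\cH_t$ is a contraction of $L^1(\mu)$ and of $L^2(\mu)$. If $f\in C_c^\infty$, then $U(t)=\cH_tf$ belongs to $C^1([0,\infty);L^2(\mu))\cap C([0,\infty);\cV)$, and
\begin{equation}\label{weak}
(\partial_tU,\psi)+\cE(U,\psi)=0,\qquad\psi\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_t$ be the diffusion with generator $\Delta-\langle Fx,\nabla\rangle$, started at $y$. It is Gaussian, with mean $e^{-tF}y$ and covariance
\begin{equation}\label{check}
\check\Sigma_t=e^{-tF}\Sigma_te^{-tF^*}=2\int_0^te^{-sF}e^{-sF^*}ds,
\end{equation}
so its density is $x\mapsto e^{t\tr F}p_t(x,y)$. Stationarity says that
\[
\Delta\rho-\langle Fx,\nabla\rho\rangle-(\tr F)\rho=0.
\]
By It\^o's formula, $e^{-t\tr F}\rho(Z_t)$ is a positive local martingale, and thus a supermartingale. Hence $\int p_t(x,y)\rho(x)\,dx\le\rho(y)$. This is the contractivity in $L^1(\mu)$, and that in $L^2(\mu)$ follows from Jensen's inequality.

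For $f\in C_c^\infty$ one has $\cH_tf\to f$ pointwise as $t\to0$. Since $\|\cH_tf\|_2\le\|f\|_2$, the convergence also holds in $L^2(\mu)$, and the semigroup is strongly continuous there. The remaining claims follow from~\eqref{parts} and the identities $\partial_tU=\cL U=\cH_t\cL f$ and $\nabla U=e^{tF^*}\cH_t\nabla f$.
\end{proof}

Let $L\ge0$ be the self-adjoint operator associated with the closed form $\|\nabla u\|_2^2$ on $\cV$, and set $P_t=e^{-tL}$. Lemma~\ref{l:semi}, applied with $J=0$, shows that $P_t$ is the semigroup with drift matrix $S$. It therefore has a kernel $k_t$ with respect to $\mu$, and
\begin{equation}\label{kernel}
k_t(x,y)=k_t(y,x)>0,\qquad\int k_t(x,y)\,d\mu(y)=1 .
\end{equation}

\section{The main results}\label{s:main}

The maximal operator is
\[
\cH_*f(x)=\sup_{t>0}\cH_t|f|(x).
\]
For $1\le p<\infty$, we denote by $\cW_p$ the least constant in the weak type inequality
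\[
\mu\{\cH_*f>\alpha\}\le\big(\cW_p\,\|f\|_p/\alpha\big)^p,\qquad\alpha>0 .
\]
Our first theorem concerns the setting of~\cite{BCCS}.

\begin{theorem}\label{t:inverse}
Let $Q$ and $B$ satisfy {\rm(H1)} and {\rm(H2)}, let $\cL=\mathcal A^{Q,B}$ and $\mu=\gamma_{-\infty}$, and define $K$ by~\eqref{Kinverse}. There exist absolute constants $c,C>0$ such that
\[
cK\le\cW_1\le CK\log(2nK),
\]
and for $1<p<\infty$
\[
cK^{1/p}\le\|\cH_*\|_{L^p(\mu)\to L^p(\mu)}\le C\Big(\frac p{p-1}\,K\log(2nK)\Big)^{1/p}.
\]
If $BQ=QB^*$, then $K=1$ and $\cW_1\le C\log(2n)$.
\end{theorem}

The parameter $K$ can be arbitrarily large for a fixed measure. If $n=2$, $Q=I$ and $B=\left(\begin{smallmatrix}-1&\theta\\-\theta&-1\end{smallmatrix}\right)$, then $Q_\infty=I/2$ and $K=\sqrt{1+\theta^2}$. For $p>1$, the point of the theorem is the growth in $K$, since maximal theorems for symmetric and for analytic semigroups~\cite{St,LMX} give $L^p$ estimates in which the dimension plays no role.

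The second theorem allows an arbitrary drift.

\begin{theorem}\label{t:general}
Let $Q$ satisfy {\rm(H1)}, let $F$ be any real matrix, and suppose that $d\mu=e^{\frac12\langle Sx,x\rangle}dx$ is stationary. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cH_*$ is of weak type $(1,1)$ with respect to $\mu$;
\item[(b)] $\cH_*$ is bounded on $L^p(\mu)$ for all $1<p\le\infty$;
\item[(c)] $\cH_*$ is of weak type $(p,p)$ with respect to $\mu$ for some $p<\infty$;
\item[(d)] $\ker S\subset\ker F$.
\end{enumerate}
When these conditions hold, one has with absolute constants
\begin{equation}\label{twosided}
cK\le\cW_1\le CK\log(2nK\kappa).
\end{equation}
\end{theorem}

Condition (d) is satisfied whenever $S$ is invertible, for instance by
\[
\cL=\tfrac12\Delta+x_1\partial_1-x_2\partial_2,\qquad d\mu=e^{x_1^2-x_2^2}dx.
\]
It fails for Lebesgue measure and any nonzero $F$ of trace $0$. For the classical Ornstein--Uhlenbeck semigroup, $K=1$ and $\kappa=n$, so that $\cW_1\le C\log(2n)$.

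\section{Preparation for the proof}\label{s:prep}

From here to the end of Section~\ref{s:deg} we assume that $K<\infty$. We set
\[
a=\tr|S|,\qquad V(x)=a+|Sx|^2 .
\]

\subsection{Reductions}\label{ss:red}
For $f\ge0$, the function $t\mapsto\cH_tf(x)$ is lower semicontinuous by Fatou's lemma. The supremum defining $\cH_*f$ can thus be taken over rational $t$. By monotone convergence, it is enough to estimate the maximum over a finite set of times, with a bound independent of the set. Since each $\cH_t$ is bounded on $L^1(\mu)$, we may then assume that $0\le f\in C_c^\infty$. By homogeneity, it suffices to consider one level $\alpha$.

We fix such an $f$ and write
\[
U(t,x)=\cH_tf(x),\qquad z=1-e^{-U}.
\]

\subsection{A Harnack inequality}

\begin{lemma}\label{l:harnack}
For all $x\in\R^n$, $t>0$ and $s\ge0$,
\[
U(t+s,x)\ge\exp\Big(-s\Big(\frac n{2t}+n\Lambda^2V(x)\Big)\Big)\,U(t,x).
\]
\end{lemma}

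\begin{proof}
Put $\eta=e^{tF^*}\Sigma_t^{-1}(y-e^{tF}x)$. Since $\partial_t\Sigma_t=2e^{tF}e^{tF^*}$, differentiation gives
\[
\partial_t\log p_t(x,y)=-\tr\check\Sigma_t^{-1}+|\eta|^2+\langle\eta,Fx\rangle
\ge-\tr\check\Sigma_t^{-1}-\tfrac14|Fx|^2 .
\]
From~\eqref{check} and the inequality $(1-e^{-u})/u\ge1/(1+u)$, we get
\[
\check\Sigma_t\ge\Big(2\int_0^te^{-2r\|F\|}dr\Big)I\ge\frac{2t}{1+2t\|F\|}\,I .
\]
Thus $\tr\check\Sigma_t^{-1}\le n/(2t)+n\|F\|$. Further, $\|F\|\le\Lambda a$ and $|Fx|\le\Lambda|Sx|$, so
\[
\partial_t\log p_t(x,y)\ge-\frac n{2t}-n\Lambda^2V(x).
\]
We integrate over $[t,t+s]$, exponentiate, and integrate against $f(y)\,dy$.
\end{proof}

\subsection{A Hardy inequality}
For $u\in\cV$, let $\bar u$ be the mean of $u$ with respect to $\mu$ if $\mu$ is finite, that is, if $S<0$. In all other cases we set $\bar u=0$.

\begin{lemma}\label{l:hardy}
For all $u\in\cV$,
\begin{equation}\label{hardy1}
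\int Vu^2\,d\mu\le4\|\nabla u\|_2^2+3a\|u\|_2^2 .
\end{equation}
If $\kappa<\infty$, then the weight $W=V/(7\kappa)$ satisfies
\begin{equation}\label{hardy2}
\int W(u-\bar u)^2\,d\mu\le\|\nabla u\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $u\in C_c^\infty$ and a symmetric matrix $M$, integration by parts yields
\[
0\le\int|\nabla u+uMx|^2d\mu
=\|\nabla u\|_2^2+\int\big(|Mx|^2-\langle Mx,Sx\rangle-\tr M\big)u^2\,d\mu .
\]
The choice $M=S/2$ gives
\[
\int|Sx|^2u^2d\mu\le4\|\nabla u\|_2^2+2a\|u\|_2^2.
\]
This implies~\eqref{hardy1}, which extends to $\cV$ by density.

For~\eqref{hardy2} we may assume $S\neq0$. We claim that
\[
a\|u-\bar u\|_2^2\le\kappa\|\nabla u\|_2^2.
\]
If $S$ has a positive eigenvalue, we take for $M$ the positive part $S_+$ of $S$. This gives $(\tr S_+)\|u\|_2^2\le\|\nabla u\|_2^2$, and $\kappa=a/\tr S_+$. If $S<0$, the claim is the Gaussian Poincar\'e inequality. Now apply~\eqref{hardy1} to $u-\bar u$ and use $4+3\kappa\le7\kappa$.
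\end{proof}

\section{A capacitary inequality}\label{s:cap}

We first observe that the truncation $z$ is a supersolution whose energy is controlled by the $L^1$ norm of $f$.

\begin{lemma}\label{l:z}
For every $T>0$,
\begin{equation}\label{zenergy}
\tfrac12\|z(T)\|_2^2+\int_0^T\|\nabla z(t)\|_2^2\,dt\le\|f\|_1 .
\end{equation}
Moreover, for $t>0$ and $0\le\psi\in\cV$,
\begin{equation}\label{super}
(\partial_tz,\psi)+\cE(z,\psi)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:semi}, the function $z$ belongs to $H^1(0,T;L^2(\mu))$ and to $L^2(0,T;\cV)$. Let $\Psi(s)=s-1+e^{-s}$, so that $z=\Psi'(U)$. Taking $\psi=z$ in~\eqref{weak} and using the skew symmetry of $J$, we find
\[
\frac d{dt}\int\Psi(U)\,d\mu=-\cE(U,z)=-\int e^{-U}|\nabla U|^2d\mu\le-\|\nabla z\|_2^2 .
\]
Since $\frac12(1-e^{-s})^2\le\Psi(s)\le s$ for $s\ge0$, integration in $t$ gives~\eqref{zenergy}.

Next, one has pointwise
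\[
\partial_tz-\cL z=e^{-U}|\nabla U|^2\ge0.
\]
Because of~\eqref{parts}, this proves~\eqref{super} for $0\le\psi\in C_c^\infty$. The general case follows by density.
\end{proof}

Let $g\in L^2(0,T;L^2(\mu))$ be real-valued, and extend it by $0$ to all $t\in\R$. We define its \emph{energy} as
\[
\cI(g)=\iint\big(P_{\Lambda|t-s|}\,g(s),\,g(t)\big)\,ds\,dt .
\]
Here the symmetric semigroup is run at speed $\Lambda$. This choice is what makes the final bound essentially linear in $K$. Set
\begin{equation}\label{defv}
v(t)=\int_0^tP_{\Lambda(t-s)}\,g(s)\,ds .
\end{equation}
By the spectral theorem, $v$ belongs to $H^1(0,T;L^2(\mu))\cap L^2(0,T;D(L))$ and solves $\partial_tv+\Lambda Lv=g$, $v(0)=0$. Hence
\begin{equation}\label{venergy}
\cI(g)=2\int_0^T(g,v)\,dt=\|v(T)\|_2^2+2\Lambda\int_0^T\|\nabla v\|_2^2\,dt .
\end{equation}
In particular, $\cI^{1/2}$ is a seminorm.

\begin{proposition}\label{p:cap}
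If $g\ge0$, then
\[
\int_0^T\!\!\int z\,g\,d\mu\,dt\le\big(2\Lambda\,\|f\|_1\,\cI(g)\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
We insert $g=\partial_tv+\Lambda Lv$ and integrate by parts in $t$, getting
\[
\int_0^T(z,g)\,dt=(z(T),v(T))-\int_0^T(\partial_tz,v)\,dt+\Lambda\int_0^T(\nabla z,\nabla v)\,dt .
\]
Since $g\ge0$, also $v\ge0$. Then~\eqref{super} implies, for almost all $t$,
\[
-(\partial_tz,v)\le\cE(z,v)\le\Lambda\|\nabla z\|_2\|\nabla v\|_2.
\]
The Cauchy--Schwarz inequality and~\eqref{venergy} now give
\begin{align*}
\int_0^T(z,g)\,dt&\le\|z(T)\|_2\|v(T)\|_2+2\Lambda\int_0^T\|\nabla z\|_2\|\nabla v\|_2\,dt\\
&\le\Big(\|z(T)\|_2^2+2\Lambda\int_0^T\|\nabla z\|_2^2\,dt\Big)^{1/2}\cI(g)^{1/2}.
\end{align*}
As $\Lambda\ge1$, the proposition follows from~\eqref{zenergy}.
\end{proof}

\section{The energy of time averages}\label{s:energy}

In this section $E\subset\R^n$ is a bounded Borel set. We consider families $I=(I_x)_{x\in E}$ of subintervals of some $[0,T]$, whose endpoints are Borel functions of $x$ and whose lengths are bounded away from $0$. With such a family we associate the function
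\[
g_{E,I}(t,x)=\mathbf 1_E(x)\,\frac{\mathbf 1_{I_x}(t)}{|I_x|}.
\]
The first lemma says that the intervals can be enlarged at a logarithmic cost. The other two give cases where the energy is at most a constant times $\mu(E)$.

\begin{lemma}\label{l:log}
If $I_x\subset I'_x$ and $|I'_x|\le N|I_x|$ for all $x\in E$, then
\[
\cI(g_{E,I}-g_{E,I'})\le2(1+\log N)\,\mu(E).
\]
\end{lemma}

\begin{proof}
Let $g=g_{E,I}-g_{E,I'}$ and $\hat g(\tau,x)=\int e^{-i\tau t}g(t,x)\,dt$. For $\lambda>0$, the Fourier transform of $e^{-\lambda|t|}$ is $2\lambda/(\tau^2+\lambda^2)$, which is at most $1/|\tau|$. We replace $L$ by $L+\varepsilon$ in the definition of $\cI$, apply the spectral theorem, and let $\varepsilon\to0$. The result is
\begin{equation}\label{fourier}
\cI(g)\le\frac1{2\pi}\int_E\int_\R|\hat g(\tau,x)|^2\,\frac{d\tau}{|\tau|}\,d\mu(x).
\end{equation}
Now $\hat g(\tau,x)$ is the difference between the means of $e^{-i\tau t}$ over $I_x$ and over $I_x'$, so
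\[
|\hat g(\tau,x)|\le\min\Big(|\tau|\,|I'_x|,\ 2,\ \frac4{|\tau|\,|I_x|}\Big).
\]
Splitting at $|\tau|=2/|I'_x|$ and $|\tau|=2/|I_x|$, we see that the inner integral in~\eqref{fourier} is at most $2(2+4\log N+2)$. The lemma follows.
\end{proof}

\begin{lemma}\label{l:hopf}
If $I_x=[0,r(x)]$ for all $x\in E$, then $\cI(g_{E,I})\le4\mu(E)$.
\end{lemma}

\begin{proof}
This is the classical $TT^*$ argument for maximal averages. We have
\[
\cI(g_{E,I})=\int_E\int_E\frac1{r(x)r(y)}\int_0^{r(y)}\!\!\int_0^{r(x)}k_{\Lambda|t-s|}(x,y)\,dt\,ds\,d\mu(y)\,d\mu(x).
\]
By symmetry, this is at most twice the contribution from the pairs with $r(y)\le r(x)$. For those, the integral in $t$ is at most $2\int_0^{r(x)}k_{\Lambda t}(x,y)\,dt$. Therefore, by~\eqref{kernel},
\[
\cI(g_{E,I})\le4\int_E\frac1{r(x)}\int_0^{r(x)}\!\!\int k_{\Lambda t}(x,y)\,d\mu(y)\,dt\,d\mu(x)=4\mu(E).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:late}
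Let $S\ne0$ and $\kappa<\infty$. If $|I_x|=1/W(x)$ for all $x\in E$, then $\cI(g_{E,I})\le6\mu(E)$.
\end{lemma}

\begin{proof}
Write $g=g_{E,I}$ and define $v$ by~\eqref{defv}. Observe that
\[
\iint g\,d\mu\,dt=\iint\frac{g^2}W\,d\mu\,dt=\mu(E).
\]
If $\mu$ is finite, \eqref{kernel} shows that $0\le\bar v(t)\le\mu(E)/\mu(\R^n)\le1$. Otherwise $\bar v(t)=0$. In both cases, \eqref{venergy} and~\eqref{hardy2} lead to
\begin{align*}
\cI(g)&\le2\int_0^T(g,v-\bar v)\,dt+2\mu(E)\\
&\le2\mu(E)^{1/2}\Big(\int_0^T\|\nabla v\|_2^2\,dt\Big)^{1/2}+2\mu(E)\\
&\le\big(2\mu(E)\,\cI(g)\big)^{1/2}+2\mu(E)\le\tfrac12\cI(g)+3\mu(E).\qedhere
\end{align*}
\end{proof}

\section{The upper bound for finite $\kappa$}\label{s:upper}

\begin{proposition}\label{p:upper}
If $K<\infty$ and $\kappa<\infty$, then $\cW_1\le CK\log(2nK\kappa)$.
\end{proposition}

\begin{proof}
Fix finitely many positive times $t_1,\dots,t_m$, and let $E$ be a bounded Borel subset of $\{x:\max_jU(t_j,x)>e\}$. By Subsection~\ref{ss:red}, it is enough to prove that
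\begin{equation}\label{goal}
\mu(E)\le CK\log(2nK\kappa)\,\|f\|_1 .
\end{equation}
For $x\in E$, let $t(x)$ be the first $t_j$ such that $U(t_j,x)>e$. Set
\[
N=8n\Lambda^2\kappa,\qquad \ell(x)=\min\Big(t(x),\frac1{W(x)}\Big),\qquad
I_x=\Big[t(x),\,t(x)+\frac{\ell(x)}N\Big],
\]
where $1/W=\infty$ if $S=0$. Since $V=7\kappa W$, we have
\[
\frac{\ell(x)}N\Big(\frac n{2t(x)}+n\Lambda^2V(x)\Big)\le\frac{n/2+7n\Lambda^2\kappa}N\le1 .
\]
Lemma~\ref{l:harnack} then shows that $U(t,x)\ge1$ for $t\in I_x$, and so $z(t,x)\ge1/2$ there. From Proposition~\ref{p:cap} we conclude that
\begin{equation}\label{almost}
\tfrac12\,\mu(E)\le\big(2\Lambda\,\|f\|_1\,\cI(g_{E,I})\big)^{1/2}.
\end{equation}

To estimate the energy, split $E$ into
\[
E_1=\{x\in E:\ t(x)\le1/W(x)\}\qquad\text{and}\qquad E_2=E\setminus E_1,
\]
and define
\[
I'_x=\begin{cases}[0,\,2t(x)],&x\in E_1,\\[2pt] [t(x),\,t(x)+1/W(x)],&x\in E_2 .\end{cases}
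\]
In both cases $I_x\subset I'_x\subset[0,2\max_jt_j]$ and $|I'_x|\le2N|I_x|$. We write
\[
g_{E,I}=(g_{E,I}-g_{E,I'})+g_{E_1,I'}+g_{E_2,I'}
\]
and apply Lemmas~\ref{l:log}, \ref{l:hopf} and~\ref{l:late} to the three terms, in this order. The last term vanishes if $S=0$. Since $\cI^{1/2}$ is a seminorm and $N\ge8$, it follows that
\[
\cI(g_{E,I})\le C\log N\;\mu(E).
\]
As $\mu(E)$ is finite, \eqref{almost} now yields $\mu(E)\le C\Lambda\log N\,\|f\|_1$. This is~\eqref{goal}, because $\Lambda\le3K$.
\end{proof}

\section{The case of a degenerate Gaussian measure}\label{s:deg}

It remains to consider $\kappa=\infty$, which means that $S\le0$ is singular and nonzero. This case is not needed for Theorem~\ref{t:inverse}. In this section constants may depend on $n$, $F$ and $S$, and $X\lesssim Y$ means $X\le CY$.

\begin{proposition}\label{p:deg}
If $K<\infty$ and $\kappa=\infty$, then $\cH_*$ is of weak type $(1,1)$.
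\end{proposition}

We write $x=(x',x'')\in\Ran S\times\ker S$. After multiplying $\mu$ by a constant, we have $d\mu=d\gamma(x')\,dx''$ with a Gaussian probability measure $\gamma$. Fix $R$ such that $\gamma\{|x'|>R\}\le1/4$. Where $|x'|\le R$, the Harnack inequality extends to long time intervals.

\begin{lemma}\label{l:long}
If $|x'|\le R$ and $0<s\le t$, then $U(t,x)\lesssim U(t+s,x)$.
\end{lemma}

\begin{proof}
The quadratic form $q(x)=-\langle Sx,x\rangle$ is comparable to $|Sx|^2$ and to $|x'|^2$. By~\eqref{statA},
\[
\partial_t\,q(e^{tF}x)=-2|Se^{tF}x|^2.
\]
Hence $|Fe^{tF}x|\le\Lambda|Se^{tF}x|\lesssim e^{-ct}|x'|$. Integrating in $t$, we get
\[
|e^{sF}x-x|\lesssim\min(s,1)\,|x'|\qquad\text{and}\qquad e^{tF}=G+O(e^{-ct})
\]
for some matrix $G$. Thus $\Sigma_t=2tGG^*+O(1)$. We also have $\Sigma_t\ge c\min(t,1)I$, and $\Sigma_t\le CtI$ for $t\le2$. These facts imply $\Sigma_{2t}\le C\Sigma_t$ for all $t>0$.

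For positive definite matrices $M_1,M_2$ and vectors $w_1,w_2$, one has
\[
\big\langle(M_1+M_2)^{-1}(w_1+w_2),\,w_1+w_2\big\rangle\le\langle M_1^{-1}w_1,w_1\rangle+\langle M_2^{-1}w_2,w_2\rangle .
\]
We take $M_1=\Sigma_t$ and $M_2=e^{tF}\Sigma_se^{tF^*}$, whose sum is $\Sigma_{t+s}$. With $w_1=y-e^{tF}x$ and $w_2=e^{tF}(x-e^{sF}x)$, this gives
\[
p_t(x,y)\le\Big(\frac{\det\Sigma_{t+s}}{\det\Sigma_t}\Big)^{1/2}
\exp\Big(\tfrac12\big|\Sigma_s^{-1/2}(x-e^{sF}x)\big|^2\Big)\,p_{t+s}(x,y).
\]
By the estimates above, the first two factors on the right are bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:deg}]
Define
\[
\mathcal Mz(x)=\sup_{r>0}\frac1r\int_0^rz(t,x)\,dt.
\]
Suppose that $E$ is a bounded Borel set on which this mean exceeds $\beta>0$ for some $r=r(x)$ in a fixed finite set. Proposition~\ref{p:cap} and Lemma~\ref{l:hopf} give $\beta\mu(E)\le(8\Lambda\|f\|_1\mu(E))^{1/2}$. By monotone convergence, we get
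\begin{equation}\label{ergodic}
\mu\{\mathcal Mz>\beta\}\le8\Lambda\beta^{-2}\|f\|_1 .
\end{equation}

Let $\Omega$ be the open set of those $x''\in\ker S$ for which there exists a $t>0$ with
\[
\gamma\{x':\ U(t,x',x'')>1\}>1/2 .
\]
If $x''\in\Omega$ and $t$ is as above, the inequalities $|x'|\le R$ and $U(t,x',x'')>1$ both hold for $x'$ in a set of $\gamma$ measure at least $1/4$. At these points, Lemma~\ref{l:long} implies $\mathcal Mz(x',x'')>c$. Fubini's theorem and~\eqref{ergodic} show that
\begin{equation}\label{Omega}
\mu(\Ran S\times\Omega)\le4\mu\{\mathcal Mz>c\}\lesssim\|f\|_1 .
\end{equation}

Now let $x''\notin\Omega$ and $t>0$. The function $u=(z-1+e^{-1})_+$ vanishes where $U\le1$, and thus for $x'$ in a set of $\gamma$ measure at least $1/2$. Consequently $\int u^2d\gamma$ is at most twice the variance of $u$. The Poincar\'e inequality and~\eqref{hardy1}, both applied in $\Ran S$, give
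\[
\int Vu^2\,d\gamma(x')\lesssim\int|\nabla z|^2\,d\gamma(x').
\]
We integrate in $x''\notin\Omega$ and $t>0$ and use~\eqref{zenergy}. Since $u\ge e^{-1}-e^{-2}$ where $U\ge2$, we obtain
\begin{equation}\label{occupation}
\int_{x''\notin\Omega}V(x)\,\big|\{t>0:\ U(t,x)\ge2\}\big|\,d\mu(x)\lesssim\|f\|_1 .
\end{equation}

Finally, suppose that $U(t,x)>2e$ for some $t>0$. By Lemma~\ref{l:harnack}, we have $U(\cdot,x)\ge2$ in an interval starting at $t$, of length $c\min(t,1/V(x))$. If $t\le1/V(x)$, then $\mathcal Mz(x)>c$. If $t>1/V(x)$, the integrand in~\eqref{occupation} is at least $c$ at the point $x$. Together, \eqref{ergodic}, \eqref{Omega} and~\eqref{occupation} imply $\mu\{\cH_*f>2e\}\lesssim\|f\|_1$. In view of Subsection~\ref{ss:red}, the proof is complete.
\end{proof}

\section{Completion of proofs}\label{s:end}

We now prove the lower bound. Here $K$ may be infinite, and constants are again absolute.

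\begin{proposition}\label{p:lower}
For $1\le p<\infty$, one has $\cW_p\ge cK^{1/p}$.
\end{proposition}

\begin{proof}
Assume that $\cW_p<\infty$, and fix $x_0$ with $|Sx_0|\le1$. The idea is to magnify the semigroup near the point $Rx_0$, for large $R$. Let $f\ge0$ be bounded and of compact support, and set $f_R(x)=f(R(x-Rx_0))$. With $x=Rx_0+y/R$, the quantity $\cH_{s/R^2}f_R(x)$ is the integral of $f$ against the Gaussian measure with mean and covariance
\[
R^2(e^{sF/R^2}-I)x_0+e^{sF/R^2}y\qquad\text{and}\qquad R^2\Sigma_{s/R^2}.
\]
As $R\to\infty$, these tend to $y+sFx_0$ and $2sI$, and so
\[
\cH_{s/R^2}f_R(x)\to(e^{s\Delta}f)(y+sFx_0).
\]
Up to a factor depending on $R$ but not on $y$, the measure $d\mu(x)$ equals
\[
\exp\big(\langle Sx_0,y\rangle+\langle Sy,y\rangle/(2R^2)\big)\,dy.
\]
Put $d\nu=e^{\langle Sx_0,y\rangle}dy$. We apply the weak type inequality to $f_R$ and use Fatou's lemma, getting
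\begin{equation}\label{limit}
\alpha^p\,\nu\Big\{y:\ \sup_{s>0}\,(e^{s\Delta}f)(y+sFx_0)>\alpha\Big\}\le\cW_p^p\int f^p\,d\nu .
\end{equation}

Suppose that $\beta=|Ax_0|>0$. By~\eqref{statA}, we then have $n\ge2$ and $Ax_0\perp Sx_0$. Choose orthonormal coordinates in which $Sx_0=\omega e_1$ with $0\le\omega\le1$, and $Ax_0=\beta e_2$. For large $D$, let $f$ be the characteristic function of $[-6,6]^2\times[-D,D]^{n-2}$, and take
\[
y\in[-1,1]\times[-\beta,0)\times\big[-D+\sqrt D,\,D-\sqrt D\,\big]^{n-2}.
\]
With $s=-y_2/\beta\in(0,1]$, the first coordinate of $y+sFx_0$ lies in $[-2,2]$, the second is $0$, and the others are those of $y$. By Chebyshev's inequality,
\[
(e^{s\Delta}f)(y+sFx_0)\ge1-\frac2{16}-\frac2{36}-\frac{2(n-2)}D>\frac12 .
\]
Therefore~\eqref{limit} with $\alpha=1/2$ gives
\[
2^{-p}\cdot2e^{-1}\beta\,(2D-2\sqrt D)^{n-2}\le\cW_p^p\cdot144\,e^6\,(2D)^{n-2}.
\]
Letting $D\to\infty$, we get $\beta\le C(2\cW_p)^p$.

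The supremum over $x_0$ and~\eqref{KA} now yield $\sqrt{K^2-1}\le C(2\cW_p)^p$. Also $\cW_p\ge1$, as one sees by applying $\cH_*$ to the characteristic function of a ball. Hence $K\le C(2\cW_p)^p$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Condition (d) means that $K<\infty$, and it implies (a) by Propositions~\ref{p:upper} and~\ref{p:deg}. Since $\cH_*$ is a contraction of $L^\infty$, Marcinkiewicz interpolation gives
\begin{equation}\label{interp}
\|\cH_*\|_{L^p(\mu)\to L^p(\mu)}\le2\Big(\frac p{p-1}\,\cW_1\Big)^{1/p},\qquad1<p<\infty .
\end{equation}
Thus (a) implies (b), which clearly implies (c). Proposition~\ref{p:lower} shows that (c) implies (d). The estimates~\eqref{twosided} are contained in Propositions~\ref{p:upper} and~\ref{p:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inverse}]
Take $F=-B$ and $S=Q_\infty^{-1}$. Then~\eqref{stat} holds because $BQ_\infty+Q_\infty B^*=-Q$. Further, $K$ is given by~\eqref{Kinverse}, and $\kappa=1$ since $S>0$. The inequalities follow from~\eqref{twosided}, \eqref{interp} and Proposition~\ref{p:lower}. If $BQ=QB^*$, then $Q_\infty=\int_0^\infty e^{2sB}Q\,ds=-\frac12B^{-1}Q$, so that $K=1$.
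\end{proof}

\begin{remark}
We do not know whether the logarithm in Theorem~\ref{t:inverse} is needed. The choice $x_0=0$ in~\eqref{limit} shows that $\cW_1$ is never smaller than the weak type $(1,1)$ constant of the heat maximal operator in $\R^n$. A bound independent of $n$, even in Salogni's case, would therefore settle the open problem mentioned in Section~\ref{s:intro}.
\end{remark}

\end{document}
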